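# Lyapunov Functions and Large Deviations for Endotactic Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agazzi, Dembo and Eckmann constructed a Lyapunov function, and deduced a large deviation principle (LDP), for stochastic chemical reaction networks that are strongly endotactic and have no siphon. We construct a Lyapunov function for every endotactic network, hence for every weakly reversible one, with no condition on siphons. We prove the LDP from initial conditions anywhere in the closed orthant. When some species are initially rare, the rate function acquires a combinatorial constraint. For weakly reversible networks we also obtain a drift inequality on the whole state space, uniformly in the volume. It gives Poisson-type tails for the invariant measures and, for classes that stay away from the siphons, their exponential tightness.

## 1 Introduction

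The main theorem of Agazzi, Dembo and Eckmann [3], extending [2], concerns a mass action network in a volume $v$, with generator $\mathcal L_v$. If the network is asiphonic and strongly endotactic (ASE), a weighted entropy $U$ satisfies $\mathcal L_vU^v\le e^{bv}$ for concentrations $\|x\|\le\rho$ and volumes $v>e^\rho$. An LDP for the sample paths follows. A second proof was given in [5], and [1] obtained an LDP for more degenerate rates, assuming compactness or exponential tightness and an escape route from the boundary. The ASE condition excludes many weakly reversible networks with several linkage classes, and every network in which a species can die out for good.

Weakly reversible networks have recently been understood in two other regimes. Boundedness and persistence of the deterministic dynamics were proved in [17], by means of a finite family of affine functions whose slopes approximate $\log x$. Cappelletti and Cuniberti [8] and Peng, Deng, Zou and Li [19] then proved positive recurrence of the Markov chain, and [19] gives factorial tails for its invariant measure. These stochastic results are at fixed volume, and their constants depend on the rate constants, which scale with $v$.

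We prove three results.

- Every endotactic network has a Lyapunov function, valid for $v$ polynomial in $\rho$ (Theorem 4.2). It gives the optimal order $v\rho\log\rho$ for the cost of reaching distance $\rho$.
- Compact containment alone implies the LDP, with no condition at the boundary (Theorem 3.3).
- For weakly reversible networks the restriction $\|x\|\le\rho$ can be dropped, with constants independent of $v$ (Theorem 5.1). This is false for ASE networks [4, 5]. Near siphons our estimate starts only at distance $v^{\eta}$ from the origin, for any $\eta>0$.

The affine selection lemma (Lemma 4.5) is due to [17]. We reprove it with the margin that we need; related versions appear in [8, 19]. Those two papers also add up local Lyapunov functions over the selected slopes and rely on Dickson's lemma. Our local functions come from a different and short duality argument (Lemma 5.2).

The paper is structured as follows. Section 2 defines the model and Section 3 reduces the LDP to compact containment. Section 4 introduces the topological conditions and proves the main theorem. Section 5 treats invariant measures, and Section 6 draws a consequence for the non-equilibrium potential.

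## 2 The model

A network consists of $d$ species and a finite set $\mathcal R$ of reactions $y_r\to y_r'$, with complexes $y_r,y'_r\in\mathbb N_0^d$, reaction vectors $c^r=y'_r-y_r$ and rate constants $k_r>0$. We write $\|\cdot\|$ for the $1$-norm, and $m\ge1$ bounds the norms of the complexes. Positive constants $c,C$ may change from line to line and never depend on the volume or the state.

The network is *weakly reversible* if each reaction lies on a directed cycle of complexes. A nonempty set $Z$ of species is a *siphon* if each reaction with an output in $Z$ has an input in $Z$. A network without siphons is *asiphonic*.

### 2.1 Deterministic mass action kinetics

The concentrations $x\in\mathbb R_+^d$ evolve according to
$$\dot x=\sum_r\lambda_r(x)c^r,\qquad \lambda_r(x)=k_rx^{y_r}.\tag{2.1}$$

**Example 1.** The network $\emptyset\rightleftharpoons A,\ A+B\rightleftharpoons 2B$ is weakly reversible and has the siphon $\{B\}$.

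### 2.2 Stochastic mass action kinetics

For $v\ge1$, the process $X^v$ on $(v^{-1}\mathbb N_0)^d$ has generator
$$\mathcal L_vf(x)=v\sum_r\Lambda_{r,v}(x)\big(f(x+c^r/v)-f(x)\big),\qquad \Lambda_{r,v}(x)=k_r\prod_i\prod_{0\le j<y_{r,i}}(x_i-j/v).$$
The rate $\Lambda_{r,v}(x)$ vanishes unless $vx\ge y_r$, and
$$m^{-m}\lambda_r(x)\mathbf 1_{\{vx\ge y_r\}}\le\Lambda_{r,v}(x)\le\lambda_r(x),\qquad |\Lambda_{r,v}(x)-\lambda_r(x)|\le C(1+\|x\|)^m/v.\tag{2.2}$$

A sequence of reactions that can be fired from the vector of counts $n=vx$ can also be fired from any $n'\ge n$. In a weakly reversible network reachability is symmetric, so communicating classes are closed. We will use *Dickson's lemma*: a subset of $\mathbb N_0^d$ has finitely many minimal elements, and each of its points dominates one of them.

## 3 Large deviations theory

Fix $T<\infty$ and $x_0\in\mathbb R_+^d$. To a continuous flux $u=(u_r)_{r\in\mathcal R}$ on $[0,T]$ with $u(0)=0$, associate the path $z^u=x_0+\sum_ru_rc^r$. If the $u_r$ are nondecreasing and absolutely continuous and $z^u$ stays in $\mathbb R^d_+$, set
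$$J(u)=\sum_r\int_0^T\Big(\dot u_r\log\frac{\dot u_r}{\lambda_r(z^u)}-\dot u_r+\lambda_r(z^u)\Big)dt.$$
Otherwise set $J(u)=\infty$. By convex duality, $I_{x_0}(z)=\inf\{J(u):z^u=z\}$ is the action used in [3]. Its Hamiltonian
$$H(x,\xi)=\sum_r\lambda_r(x)\big(e^{\langle\xi,c^r\rangle}-1\big)$$
is convex in $\xi$ and vanishes at $\xi=0$.

**Definition 3.1.** *Exponential compact containment* holds if, for all finite $\gamma$ and $T$,
$$\lim_{\rho\to\infty}\limsup_{v\to\infty}\frac1v\log\sup_{\|x\|\le\gamma}\mathbb P_x\Big[\sup_{t\le T}\|X^v_t\|>\rho\Big]=-\infty .$$

Under this condition explosions are negligible on the exponential scale, and the path may be defined arbitrarily when one occurs.

In the presence of siphons, $I_{x_0}$ need not be the correct rate function, because a single molecule can decide whether a species ever appears. For a set $P$ of species and $K\in\mathbb N$, let $\mathcal U_{P,K}$ be the set of $n\in\mathbb N_0^d$ from which one can reach a state with at least $K$ molecules of each species of $P$. This set is upward closed.

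**Definition 3.2.** The set $P$ is *accessible* from $n_0\in(\mathbb N_0\cup\{\infty\})^d$ if, for every $K$, some $n\le n_0$ belongs to $\mathcal U_{P,K}$. With $\operatorname{supp}z=\{i:z_i\not\equiv0\}$, we set
$$I_{x_0,n_0}(z)=\begin{cases}I_{x_0}(z)&\text{if }\operatorname{supp}z\text{ is accessible from }n_0,\\ \infty&\text{otherwise.}\end{cases}$$

Accessibility can be read from the Karp–Miller tree [15]. The complement of a maximal accessible set is empty or a siphon, since the outputs of a reaction whose inputs all lie in that set could be added to it. Hence the constraint is void for asiphonic networks. It is also void when $n_0=(\infty,\dots,\infty)$.

**Example 2.** In the network $G\to A\to2A,\ G\to B\to 2B$, started from one molecule of $G$, the sets $\{A\}$ and $\{B\}$ are accessible but their union is not.

**Theorem 3.3.** *Consider any network with exponential compact containment. Suppose that $X^v_0=x_0^v\to x_0\in\mathbb R_+^d$ and that $vx_0^v\to n_0$ in $(\mathbb N_0\cup\{\infty\})^d$. Then the paths of $X^v$ on $[0,T]$ satisfy the LDP in the uniform topology, with speed $v$ and good rate function $I_{x_0,n_0}$.*

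Every bounded sequence of initial conditions has a subsequence of this kind. Some convergence of the counts is needed, as one sees in Example 1 by alternating between zero and one molecule of $B$.

The proof uses a lemma in the spirit of Rackoff's coverability argument [20].

**Lemma 3.4.** *For all $P$ and $K$ there is $N$ with the following property. If along some firing sequence from $n$ each species of $P$ has count at least $N$ at some moment, then $n\in\mathcal U_{P,K}$.*

*Proof.* We use induction on $|P|$, the empty case being trivial. Let $i$ be the first species of $P$ to reach $N$, and let $n'$ be the state at that moment. For $N$ large, the induction hypothesis gives $n'\in\mathcal U_{P\setminus\{i\},K}$. Choose a witnessing sequence for each of the finitely many minimal elements of this set, and let $l$ bound their lengths. One of them can be fired from $n'$, and it consumes at most $ml$ molecules of $i$. It therefore suffices to have also $N\ge K+ml$, for each possible $i$. ∎

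*Proof of Theorem 3.3.* As in [18], we work with fluxes. Let $vW_r^v(t)$ count the firings of $r$ up to time $t$. Put $\hat J(u)=J(u)$ if $\operatorname{supp}z^u$ is accessible, and $\hat J(u)=\infty$ otherwise.

Until $X^v$ leaves a given ball, the increments of $vW^v$ are dominated by those of Poisson processes of rate $Cv$. By containment, $W^v$ is thus exponentially equivalent to its linear interpolation, which is exponentially tight in the space of continuous paths. By [10, Theorem 4.1.11 and Lemma 1.2.18] and the contraction principle, it suffices to show for every continuous flux $u$ that
$$\lim_{\delta\to0}\lim_{v\to\infty}\frac1v\log\mathbb P\big[\|W^v-u\|_\infty<\delta\big]=-\hat J(u),\tag{3.1}$$
where the inner limit stands for both the upper and the lower limit. Write $z=z^u$ and $P=\operatorname{supp}z$.

*Upper bound.* Thin tubes have probability zero if $u$ is not nondecreasing or $z$ leaves the orthant. The same holds, for large $v$, if $P$ is not accessible. Indeed, in a thin tube every species of $P$ reaches a count of order $v$. For any given $K$, Lemma 3.4 then gives $vx_0^v\in\mathcal U_{P,K}$ for large $v$, while $vx_0^v\le n_0$ eventually.

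In the remaining case, take a step function $\zeta:[0,T]\to\mathbb R^{\mathcal R}$. The exponential of
$$v\sum_r\Big(\int\zeta_r\,dW^v_r-\int\Lambda_{r,v}(X^v)(e^{\zeta_r}-1)\,dt\Big),$$
stopped on leaving a large ball, has mean at most one. So the left side of (3.1) is at most
$$-\sum_r\Big(\int\zeta_r\,du_r-\int\lambda_r(z)(e^{\zeta_r}-1)\,dt\Big).$$
The infimum over $\zeta$ is $-J(u)$, by the variational formula for relative entropy.

*Lower bound.* Suppose $\hat J(u)<\infty$, and let $\mathcal R'=\{r:u_r(T)>0\}$. The inputs of these reactions lie in $P$, since the cost is finite. Their outputs then lie in $P$ too, since the other species are not consumed and stay at zero.

The time average of $z$ is positive on $P$, and differs from $x_0$ by a nonnegative combination of the $c^r$, $r\in\mathcal R'$. Rational approximation gives $g\in\mathbb N_0^{\mathcal R'}$ such that $e=\sum_rg_rc^r$ is positive on $P\setminus\operatorname{supp}x_0$. Choose $A\ge1$ such that $Ax_0+e$ is positive on $P$, and fix a word containing each reaction $r$ exactly $g_r$ times.

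Let $\eta>0$ be small. We first leave the boundary by repeating this word, as in [1]. During $[0,\eta]$ we prescribe all the jumps:

1. a fixed sequence, provided by accessibility, that produces $m(\|g\|+1)$ molecules of each species of $P$;
2. then $\lfloor\eta v\rfloor$ copies of the word.

The first jumps have rates at least $cv^{1-m}$. During the $k$-th copy each species of $P$ has at least $\max(m,k)$ molecules, so the prescribed jumps have rates at least $cv(k/v)^m$. The total rate is at most $Cv$. If $N$ is the number of prescribed jumps, this scenario has probability at least $e^{-Cv\eta}\eta^N/N!$ times the product of their rates. For large $v$ this is at least $\exp(-Cv\eta\log(1/\eta))$.

On $[\eta,T]$ we follow the flux $u^\eta(t)=\eta g+(1-A\eta)u(t-\eta)$, whose path is
$$z^\eta(t)=(1-A\eta)z(t-\eta)+\eta(Ax_0+e).$$
This path is bounded away from zero on $P$. Moreover $\lambda_r(z^\eta(t))\ge(1-A\eta)^m\lambda_r(z(t-\eta))$, so the cost $J_\eta$ of $u^\eta$ on $[\eta,T]$ satisfies $\limsup_{\eta\to0}J_\eta\le J(u)$.

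Let $\mathbb Q$ be the law under which, after time $\eta$, the reactions fire as independent Poisson processes of intensities $v\dot u^\eta_r$. Any thin tube around $u^\eta$ has $\mathbb Q$-probability tending to one. On it, the density of the true law with respect to $\mathbb Q$ is the exponential of
$$v\sum_r\Big(\int_\eta^T\log\frac{\Lambda_{r,v}(X^v_{t-})}{\dot u_r^\eta}\,dW_r^v-\int_\eta^T(\Lambda_{r,v}(X_t^v)-\dot u^\eta_r)\,dt\Big).$$
All rates there are uniformly close to $\lambda_r(z^\eta)$, which is bounded below for $r\in\mathcal R'$. Since $\dot u_r\log\dot u_r$ is integrable, the law of large numbers shows that this exponent, divided by $v$, is as close to $-J_\eta$ as we wish, with $\mathbb Q$-probability tending to one. Combining the two time intervals and letting $\eta\to0$ proves (3.1). ∎

## 4 Topological conditions

Fix weights $a\in(0,\infty)^d$, and write $a\circ x=(a_ix_i)_i$. For $p\in\mathbb R^d$, a reaction is *$p$-dissipative*, *$p$-null* or *$p$-explosive* according as $\langle p,a\circ c^r\rangle$ is negative, zero or positive.

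**Definition 4.1.** The network is *endotactic* if there are weights $a$ such that, for every $p$ and every $p$-explosive reaction $r$, some $p$-dissipative reaction $r'$ satisfies $\langle p,y_{r'}\rangle>\langle p,y_r\rangle$.

For $a=\mathbf 1$ this is the definition of [9]; the weights are those of [3]. The *strongly* endotactic networks of [3, 14] are those in which, for each $p\ne0$, the reactions maximizing $\langle p,y_r\rangle$ include a dissipative one and no explosive one. Such networks are endotactic, and their reaction vectors span $\mathbb R^d$.

Weakly reversible networks are endotactic with $a=\mathbf 1$. Indeed, if $r$ is explosive, follow a path from $y'_r$ back to $y_r$ until $\langle p,\cdot\rangle$ first drops below $\langle p,y'_r\rangle$. That step is a dissipative reaction $r'$ with
$$\langle p,y_{r'}\rangle\ge\langle p,y'_r\rangle>\langle p,y_r\rangle.\tag{4.1}$$

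**Example 1 (continued).** For $p=(1,1)$ the maximizing reactions are $A+B\rightleftharpoons2B$. They are both null or one is explosive, so the network is not strongly endotactic.

Suppose their rate constants $k_1,k_2$ differ. At $x=\theta(1,s)$ their net flux is $\theta^2s(k_1-k_2s)$. For the entropy $U_a=d+1+\sum_i a_ix_i(\log x_i-1)$ of [3] and a suitable $s$, the derivative along (2.1) is at least $c\theta^2$, which is much larger than $U_a$. A different function is therefore needed.

**Theorem 4.2 (Existence of a Lyapunov function).** *Let the network be endotactic. There are a smooth function $\Phi:\mathbb R_+^d\to[0,\infty)$ and constants $\varkappa>0$, $M_*<\infty$ with the following properties. We have $\Phi(x)\ge\varkappa\|x\|\log\|x\|$ for large $\|x\|$. For all $\rho\ge2$, $v\ge\rho^{M_*}$ and $x\in(v^{-1}\mathbb N_0)^d$ with $\|x\|\le\rho$, the function $U=e^\Phi$ satisfies*
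$$\mathcal L_vU^v(x)\le2v\,U^v(x).\tag{4.2}$$
*If moreover the network is asiphonic and its reaction vectors span $\mathbb R^d$, then for some $b<\infty$, in the same range,*
$$\mathcal L_vU^v(x)\le e^{bv}.\tag{4.3}$$

Inequality (4.3) is the one proved in [3] for ASE networks. The form (4.2) also accommodates siphons and conservation laws, and has the same consequence.

**Corollary 4.3.** *For an endotactic network, large $\rho$ and $v\ge\rho^{M_*}$,*
$$\mathbb P_x\Big[\sup_{t\le T}\|X_t^v\|>\rho\Big]\le\exp\big(-v(\varkappa\rho\log\rho-\Phi(x)-2T)\big).$$
*Hence the LDP of Theorem 3.3 holds for every endotactic network, and in particular for every weakly reversible one.*

*Proof.* By (4.2), the process $e^{-2vt}U^v(X^v_t)$, stopped on leaving the ball of radius $\rho$, is a supermartingale. ∎

The order $v\rho\log\rho$ is optimal, as the Poisson distribution for $\emptyset\rightleftharpoons A$ shows.

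**Remark 4.4.** Containment persists if arbitrary reactions with $\|y_r\|\le1$ are added. The proof below gives $H(x,\nabla\Phi)\le1$ and $\|\nabla\Phi\|\le C\log(2+\|x\|)$. The gradient of $\Psi=\log(1+\Phi)$ is then $O(1/(1+\|x\|))$, and $H(x,\nabla\Psi)$ is bounded above for the enlarged network. One can thus use $e^{v\Psi}$ in Corollary 4.3. This covers Example 2.

### 4.1 Proof of the main theorem

At a scale $\theta$ we replace the gradient $\log x$ of the entropy by one of finitely many slopes. These are chosen so that a reaction whose direction is uncertain is exactly null. We then smooth the resulting function and sum over scales.

#### 4.1.1 Selection of slopes

Let $\underline s<\overline s$, and let $E:[\underline s,\overline s]^d\to(0,\infty)$ be an arbitrary function. For $\theta>1$ and $x\in\mathbb R_+^d$ put $w_i(x)=\max(\underline s,\log_\theta x_i)$. We say that $p$ *fits* at $x$ if $\|p-w(x)\|_\infty<E(p)$.

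**Lemma 4.5 (after [17]).** *There are a finite set $\mathcal A\subset[\underline s,\overline s]^d$, a constant $c_0>0$ and affine functions $\ell_p(x)=\langle p,x\rangle+\beta_p(\theta)$, $p\in\mathcal A$, such that $F=\max_p\ell_p$ satisfies the following for all large $\theta$ and all $x\in[0,\theta^{\overline s}]^d$.*

*(a) If $p$ does not fit at $x$, then $\ell_p(x)\le F(x)-\theta^{\underline s+c_0}$.*

*(b) If $E\le\delta/2$, then $\big|F(x)-\|x\|\max(\underline s,\log_\theta\|x\|)\big|\le\delta\|x\|$.*

*Proof.* By induction on $d$ we construct a family with $\beta_p=O(\theta^{\overline s})$ and the following property.

(∗) If along a sequence $\theta\to\infty$, $w(x)\to w\in[\underline s,\overline s]^d$ and $\ell_p(x)\ge F(x)-\theta^{\underline s+o(1)}$, then $\|p-w\|_\infty<E(p)$.

*Slopes with a given maximum.* Fix $s\in(\underline s,\overline s]$. For each proper subset $J$ of the coordinates we define a finite set $\mathcal A_{s,J}$ of slopes equal to $s$ off $J$, with offsets $\beta'_p$. Start with $\mathcal A_{s,\emptyset}=\{s\mathbf 1\}$, with offset zero, and $\varepsilon_0=s-\underline s$.

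For $k=1,\dots,d$, choose $\varepsilon_k\in(0,\varepsilon_{k-1})$ smaller than $E$ on all $\mathcal A_{s,J}$ with $|J|<k$. If $k<d$ and $|J|=k$, obtain $\mathcal A_{s,J}$ from the induction hypothesis on $[\underline s,s-\varepsilon_k]^J$, with the tolerance inherited from $E$. After adding a common multiple of $\theta^{s-\varepsilon_k}$, its offsets satisfy $\beta'_p\asymp\theta^{s-\varepsilon_k}$.

Let $\mathcal A_s=\bigcup_J\mathcal A_{s,J}$, $\varepsilon(s)=\varepsilon_d$ and $e_p(x)=\langle p-s\mathbf 1,x\rangle+\beta'_p$. Suppose that $|\max_iw_i-s|\le\varepsilon(s)$, and that $p\in\mathcal A_{s,J}$, with $|J|=k$, maximizes $e_p(x)$ over $\mathcal A_s$ up to $\theta^{\underline s+o(1)}$. We claim that $\|p-w\|_\infty<E(p)$.

Comparison with $s\mathbf 1$ gives $w_j\le s-\varepsilon_k$ for $j\in J$. The induction hypothesis then gives $|p_j-w_j|<E(p)$ for these $j$. For $i\notin J$ we have $w_i\ge s-\varepsilon_{k+1}$, for the following reasons.

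- If $k=d-1$, then $w_i$ must be the largest coordinate of $w$.
- If $k<d-1$ and the inequality failed, any $q\in\mathcal A_{s,J\cup\{i\}}$ would have $e_q\asymp\theta^{s-\varepsilon_{k+1}}$, far above $e_p\le O(\theta^{s-\varepsilon_k})$.

So $|w_i-s|\le\varepsilon_{k+1}<E(p)$, which proves the claim. For $s=\underline s$, take $\mathcal A_s=\{s\mathbf 1\}$, $e_{s\mathbf 1}=0$ and $0<\varepsilon(s)<E(s\mathbf 1)$; the claim is then immediate.

*Choice of the maximum.* By Cousin's lemma there are $\underline s=t_0<\dots<t_N=\overline s$ and points
$$s_j\in[t_{j-1},t_j]\subset\big(s_j-\varepsilon(s_j),\,s_j+\varepsilon(s_j)\big).$$
Merging intervals if necessary, we may assume that the $s_j$ are distinct. Define
$$L_1=s_1\|x\|,\qquad L_{j+1}=L_j+(s_{j+1}-s_j)(\|x\|-\theta^{t_j}),$$
and put $\ell_p=L_j+e_p$ for $p\in\mathcal A_{s_j}$. Here $e_p\le\beta_p'=o(\theta^{t_{j-1}})$.

Let $p\in\mathcal A_{s_j}$ be as in (∗). If $\max_i w_i>t_j$, then $L_{j+1}-L_j\gg\theta^{t_j}$. If $\max_iw_i<t_{j-1}$, then $t_{j-1}>\underline s$ and $L_{j-1}-L_j\asymp\theta^{t_{j-1}}$. Both cases contradict the near-maximality of $\ell_p$. Thus $\max_iw_i\in[t_{j-1},t_j]$, and the claim gives (∗).

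*Conclusion.* Part (a) follows from (∗) by compactness. For (b), shift all offsets so that $F(0)=0$. Then $F(x)=\int_0^1\langle p_t,x\rangle\,dt$, where $p_t$ is a maximizing slope at $tx$, and so fits at $tx$. Since $\|w(tx)-w(x)\|_\infty\le|\log_\theta t|$,
$$|F(x)-\langle w(x),x\rangle|\le(\delta/2+1/\log\theta)\|x\|.$$
Finally, by Jensen's inequality,
$$0\le\|x\|\max(\underline s,\log_\theta\|x\|)-\langle w(x),x\rangle\le\|x\|\log_\theta d.\tag{4.4}$$
∎

#### 4.1.2 Bounding terms

Let $\omega(p)$ be the largest value of $\langle p,y_r\rangle$ over the $p$-dissipative reactions, or $-\infty$ if there is none. By Definition 4.1, every reaction that is not $p$-null has $\langle p,y_r\rangle\le\omega(p)$, with strict inequality if it is explosive.

**Lemma 4.6.** *There is $L\ge1$ such that every $p\in(-\infty,2]^d$ satisfies one of the following: $\omega(p)\ge-L$; all reactions are $p$-null; or $p_i\le-2$ for all $i$ in some siphon.*

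*Proof.* Put $L_0=2$ and $L_{j+1}=2m(L_j+2)\max a_i/\min a_i$, and let $L=mL_d$. For some $j\le d$, no coordinate of $p$ lies in $[-L_{j+1},-L_j)$. Let $Z=\{i:p_i<-L_{j+1}\}$.

A reaction without input in $Z$ has $\langle p,y_r\rangle\ge-mL_j$. If one of these reactions is not null, then $\omega(p)\ge-L$. Otherwise each of them satisfies $\langle a\circ p,y'_r\rangle=\langle a\circ p,y_r\rangle\ge-mL_j\max a_i$, which excludes an output in $Z$. Then either $Z$ is a siphon, or it is empty and all reactions are null. ∎

We now fix the parameters. Let $M=L+2m$ and $0<\delta\le1/10$. For each $p$, choose $\alpha(p)\in(0,1]$ and $\Delta(p)\in(0,1]$ such that every $p$-explosive reaction satisfies
$$\langle p,y_r\rangle+\alpha(p)\langle p,a\circ c^r\rangle\le\omega(p)-\Delta(p).$$
Apply Lemma 4.5 on $[-M,2]^d$ with $E(p)=\min(\delta/2,\Delta(p)/(3m))$, and set
$$\alpha=\min_{p\in\mathcal A}\alpha(p),\qquad \xi_p=\alpha\log\theta\,(a\circ p).$$
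For a weakly reversible network, (4.1) allows us to take $a=\mathbf 1$ and any prescribed $\alpha\in(0,1)$.

**Lemma 4.7.** *Let $\theta$ be large, and let $p\in\mathcal A$ fit at $z=a\circ x\in[0,\theta^2]^d$. Then $H(x,\xi_p)\le1/2$. If $\omega(p)\ge-L$, then $H(x,\xi_p)\le-\theta^{-L-1}$. For $v\ge\theta^M$ and lattice points $x$, the same bounds hold with $\Lambda_{r,v}$ in place of $\lambda_r$.*

*Proof.* Write $\omega=\omega(p)$ and $\Delta=\Delta(p)$. Since $\lambda_r(x)\le C\theta^{\langle p,y_r\rangle+\Delta/3}$, the explosive reactions contribute at most $C\theta^{\omega-2\Delta/3}$. This settles the case $\omega<-L$.

Otherwise, take a dissipative reaction $r$ with $\langle p,y_r\rangle=\omega$. Each of its inputs $i$ has $p_i\ge-L-2(m-1)$. Hence $w_i(z)>1-M$, so that $z_i=\theta^{w_i(z)}$. This reaction therefore contributes at most $-c\theta^{\omega-\Delta/3}$, which dominates the explosive terms. If $v\ge\theta^M$, its inputs also satisfy $vx_i\ge m$, and (2.2) gives the last assertion. ∎

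#### 4.1.3 Proof of Theorem 4.2

We continue to write $z=a\circ x$. Smooth the maximum in the usual way (compare [11]):
$$\tilde F_\theta(x)=\theta^{-M}\log\sum_{p\in\mathcal A}\exp\big(\theta^M\ell_p(z)\big).$$
Its Hessian is $O(\theta^M)$, and its gradient is a convex combination of the vectors $a\circ p$. For $\|z\|\le\theta^2$, Lemma 4.5(a) shows that the slopes that do not fit have weights at most $\exp(-\theta^{c_0})$. For those slopes $H(x,\xi_p)\le\theta^C$. Convexity and Lemma 4.7 therefore give
$$H(x,\alpha\log\theta\,\nabla\tilde F_\theta)\le1\qquad(\|z\|\le\theta^2).\tag{4.5}$$

Under the hypotheses for (4.3), a slope that fits at a point with $\|z\|\ge\theta/2$ is nonzero, so some reaction is not null. Lemma 4.6 gives $\omega(p)\ge-L$, and hence
$$H(x,\alpha\log\theta\,\nabla\tilde F_\theta)\le-\theta^{-L-2}\qquad(\theta/2\le\|z\|\le\theta^2).\tag{4.6}$$

By Lemma 4.5(b), for large $\theta$ the ratio $\tilde F_\theta/\theta$ is

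- less than $1$ if $\|z\|\le\theta/2$;
- between $1.7$ and $5$ if $2\theta\le\|z\|\le4\theta$;
- greater than $7$ if $10\theta\le\|z\|\le\theta^2$.

Choose a smooth function $\chi$ that vanishes on $(-\infty,1]$, is constant on $[7,\infty)$, and has $0\le\chi'\le1/6$, with $\chi'=1/6$ on $[1.5,5]$. For $k_0$ large, define
$$\Phi=\sum_{\theta=2^k,\ k\ge k_0}\alpha\,\theta\log\theta\;\chi(\tilde F_\theta/\theta),$$
where each term is extended by a constant to $\|z\|>\theta^2$.

The sum is locally finite, and at each point at most five terms have a nonzero gradient. So $\nabla\Phi$ is a combination of the vectors in (4.5), with nonnegative coefficients of sum at most one. By convexity, $H(x,\nabla\Phi)\le1$.

For large $\|x\|$ there is a term with $2\theta\le\|z\|\le4\theta$. It gives $\Phi\ge\varkappa\|x\|\log\|x\|$ and, when (4.6) holds,
$$H(x,\nabla\Phi)\le-c\|x\|^{-L-2}.\tag{4.7}$$

On the ball of radius $\rho+2m$ we have $\|\nabla\Phi\|\le C\log\rho$ and $\|\nabla^2\Phi\|\le C\rho^{M+1}$. Taylor's formula and (2.2) give a constant $C_1$ such that, for $\|x\|\le\rho$ and $v\ge\rho^{C_1}$,
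$$\Big|\frac{\mathcal L_vU^v(x)}{vU^v(x)}-H(x,\nabla\Phi(x))\Big|\le\frac{\rho^{C_1}}v .$$
For $M_*$ large, this proves (4.2). Under (4.7) it also shows that $\mathcal L_vU^v<0$ outside a fixed ball. Inside that ball $2vU^v\le e^{bv}$ for some $b$, and (4.3) follows. ∎

## 5 Wentzell–Freidlin theory: invariant measures

Theorem 4.2 says nothing about $\|x\|\to\infty$ at fixed volume, and for good reason. The ASE network $\emptyset\to2A+B\to4A+4B\to A$ is transient for all rate constants [5]; see also [4]. Estimates on invariant measures were accordingly left out of [3]. Weak reversibility removes this obstruction.

Given $\gamma\ge1$, we say that a communicating class $\Gamma$ *avoids the siphons* if $\sum_{i\in Z}x_i\ge1/\gamma$ for all $x\in\Gamma$ and all siphons $Z$. This is automatic for asiphonic networks. It also holds, for some $\gamma$ and large $v$, if the initial conditions converge to a positive vector and each siphon contains the support of a nonzero nonnegative conservation law. The latter is the persistence condition of [7].

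**Theorem 5.1.** *Let the network be weakly reversible, and let $\epsilon\in(0,1)$, $\gamma\ge1$ and $\eta>0$. There is $R_0$ such that the following holds for every $v\ge1$ and every communicating class $\Gamma$ of $X^v$ containing a point of norm at most $\gamma$. Some function $V:\Gamma\to[0,\infty)$ with finite sublevel sets satisfies*
$$\mathcal L_vV(x)\le1-e^{(1-\epsilon)v\|x\|\log\|x\|}\,\mathbf 1_{\{\|x\|\ge R_0v^\eta\}}\qquad\text{for all }x\in\Gamma.\tag{5.1}$$
*The invariant probability $\pi_v$ on $\Gamma$ satisfies*
$$\pi_v(\|x\|\ge R)\le e^{-(1-\epsilon)vR\log R}\qquad\text{for all }R\ge R_0v^\eta.\tag{5.2}$$
*For classes that avoid the siphons, both statements hold with $\eta=0$.*

The coefficient $1-\epsilon$ cannot be replaced by a number larger than one, as $\emptyset\rightleftharpoons A$ shows. At fixed $v$, the theorem gives the positive recurrence proved in [8, 19] and the tail bound of [19]. What is new is that $R_0$ does not depend on $v$.

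### 5.1 Face-dependent estimates

When a species has few molecules, the dominant dissipative reaction may be unable to fire. We then multiply the exponential of $\ell_p$ by a corrector, whose existence we prove by duality.

**Lemma 5.2.** *Let the network be weakly reversible, $p\in\mathbb R^d$ and $\alpha\in(0,1)$. There is $E_0=E_0(p)\in(0,1)$ such that the following holds for $\theta\ge1/E_0$.*

*Let $D\subset\mathbb N_0^d$ be a finite set, each point $n$ of which communicates with some $n'$ satisfying $\langle p,n'\rangle<\langle p,n\rangle$. For $n\in D$, let the rates $q_r(n)$ vanish unless $n\ge y_r$, and in that case let $|\log_\theta q_r(n)-\langle p,y_r\rangle|\le E_0$. Then some $\psi:\mathbb N_0^d\to[0,1]$ satisfies*
$$\mathcal G\psi(n):=\sum_rq_r(n)\big[\theta^{\alpha\langle p,c^r\rangle}\psi(n+c^r)-\psi(n)\big]\le-\theta^{-1/E_0}\qquad(n\in D).$$

*Proof.* Suppose there is a counterexample for each $E_0=1/j$, with $\theta=\theta_j\ge j$. Only finitely many values of $\psi$ enter in each one. The minimax theorem therefore gives a probability $\mu=\mu_j$ on $D=D_j$ such that
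$$\sum_n\mu(n)\,\mathcal G\psi(n)>-\theta^{-j}\qquad\text{for all }\psi:\mathbb N_0^d\to[0,1].\tag{5.3}$$

Pass to a subsequence along which
$$\varphi(\sigma)=\lim_j\log_{\theta}\mu\{n:n\ge\sigma\}\in[-\infty,0]$$
exists for every $\sigma\in\mathbb N_0^d$. The function $\varphi$ is nonincreasing. By Dickson's lemma, a nonincreasing function attains its supremum on every nonempty subset of $\mathbb N_0^d$. Covering a fixed set $B$ by the orthants above its minimal elements, we also get
$$\limsup_j\log_\theta\mu(B)\le\max_B\varphi.\tag{5.4}$$

Put $\bar\alpha=1-\alpha$ and $G(n)=\langle p,n\rangle+\varphi(n)/\bar\alpha$. We claim that $G$ is constant on communicating classes. For $\sigma\in\mathbb N_0^d$ and $r\in\mathcal R$, let
$$e(\sigma,r)=G(\sigma+y_r)-\langle p,\sigma\rangle,\qquad e'(\sigma,r)=G(\sigma+y'_r)-\langle p,\sigma\rangle .$$
Both are nonincreasing in $\sigma$. Call $(\sigma,r)$ *rising* if $e<e'$ and *falling* if $e>e'$. The claim says that no pair is of either kind.

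If $(\sigma,r)$ is rising, follow a path of complexes from $y'_r$ to $y_r$. As in (4.1), we find a falling pair $(\sigma,r')$ with $e(\sigma,r')\ge e'(\sigma,r)$. So if the claim fails, falling pairs exist. Let $(\sigma^*,r^*)$ maximize $e$ among them. Its value $e^*$ is finite, and every rising pair has $e<e'\le e^*$.

Take $\psi=\theta^{\alpha\varphi/\bar\alpha}$ in (5.3), with $\theta^{-\infty}=0$. The term indexed by $r$ and $n=\sigma+y_r$ is
$$\mu(n)\,\theta^{\bar\alpha\langle p,y_r\rangle+o(1)}\big(\theta^{\alpha e'(\sigma,r)}-\theta^{\alpha e(\sigma,r)}\big),$$
where $o(1)$ is uniform. It vanishes unless the pair is rising or falling.

*Rising terms.* For each $r$, cover the rising $\sigma$ by the orthants above the minimal ones. The orthant above a minimal $\sigma$ has mass $\mu\{n\ge\sigma+y_r\}$, and $e'$ is largest at its corner. Since $\varphi(\sigma+y_r)+\bar\alpha\langle p,y_r\rangle=\bar\alpha e(\sigma,r)$, its contribution has exponent at most $\bar\alpha e(\sigma,r)+\alpha e'(\sigma,r)<e^*$. There are finitely many such orthants, so the rising terms sum to at most $\theta^{e^*-c}$.

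*Falling terms.* These are nonpositive. Keep only those with $r=r^*$, $n\ge n^*:=\sigma^*+y_{r^*}$ and $\varphi(n)=\varphi(n^*)$. They have $e=e^*$ and $e'\le e'(\sigma^*,r^*)<e^*$. By (5.4) applied to the set $\{\varphi<\varphi(n^*)\}$, these $n$ have total mass $\theta^{\varphi(n^*)+o(1)}$. Their contribution is therefore at most $-\theta^{e^*-o(1)}$.

The two estimates contradict (5.3), and the claim is proved.

Now let $B$ be the set of all $n$ that communicate with some $n'$ having $\langle p,n'\rangle<\langle p,n\rangle$. For such a pair the claim gives
$$\varphi(n)=\varphi(n')-\bar\alpha\langle p,n-n'\rangle<0.$$
By (5.4), $\mu_j(B)\to0$. This is impossible, because $D_j\subset B$. ∎

### 5.2 Proof of Theorem 5.1

Let $\alpha=1-\epsilon/2$ and $\delta=\epsilon/12$. We first work at one large scale $\theta$, on the shell
$$S_\theta=\{x\in\Gamma:\delta\theta\le\|x\|\le10\theta\}.$$
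We assume either that $v\le\theta^{1/\eta}$ or that $\Gamma$ avoids the siphons. Using one of finitely many families from Lemma 4.5, each with $\underline s\le0$, $\overline s=2$ and $E\le\delta/2$, we construct $V_\theta$ such that
$$0\le V_\theta\le C\,\mathcal E,\qquad\mathcal L_vV_\theta\le-\theta^{-C}\mathcal E\ \text{ on }S_\theta,\qquad\text{where }\mathcal E=\theta^{\alpha vF}.\tag{5.5}$$
All constants, and the threshold for $\theta$, are independent of $v$ and $\Gamma$.

Let $x^\circ\in\Gamma$ have norm at most $\gamma$. If $p$ fits at $x\in S_\theta$, then (4.4) gives, for large $\theta$,
$$\langle p,x\rangle\ge\|x\|/2>2\gamma\ge\langle p,x^\circ\rangle.\tag{5.6}$$

*Case 1: $v\ge\theta^M$ and $\Gamma$ avoids the siphons.* Use the family of Section 4.1.2, with $a=\mathbf 1$ and the prescribed $\alpha$, and put $V_\theta=\sum_p\theta^{\alpha v\ell_p}$.

Let $p$ fit at $x\in S_\theta$. By (5.6), not all reactions are $p$-null. Nor can $p_i\le-2$ hold throughout a siphon, since this would give $x_i\le1/\theta$ on that siphon. Lemmas 4.6 and 4.7 show that the term of $p$ has drift at most $-v\theta^{-L-1}\theta^{\alpha v\ell_p(x)}$.

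A maximizing slope fits. By Lemma 4.5(a), the slopes that do not fit contribute at most $v\theta^C\exp(-\theta^{c_0})\mathcal E(x)$. This proves (5.5).

*Case 2: $v=\theta^\nu$ with $0\le\nu\le\bar\nu$.* Here $\bar\nu=1/\eta$ in general, and $\bar\nu=M$ for classes that avoid the siphons. For $\nu_0\in[0,\bar\nu]$, apply Lemma 4.5 on $[-\nu_0,2]^d$ with $E(p)=\min(\delta/2,E_0(p)/(3m))$. We use this family whenever
$$|\nu-\nu_0|<\iota:=\min\Big(\frac{c_0}2,\ \min_{p\in\mathcal A}\frac{E_0(p)}{3m}\Big).$$
Finitely many such intervals cover $[0,\bar\nu]$.

Let $p$ fit at $x\in S_\theta$, and let $vx\ge y_r$. Each input $i$ of $r$ has $x_i\ge\theta^{-\nu}$, so $|\log_\theta x_i-w_i(x)|\le\iota$. By (2.2), for large $\theta$,
$$|\log_\theta\Lambda_{r,v}(x)-\langle p,y_r\rangle|\le E_0(p).$$
By this and (5.6), Lemma 5.2 applies to $D=\{vx:x\in S_\theta,\ p\text{ fits at }x\}$. Call the resulting corrector $\psi_p$, and put
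$$V_\theta(x)=\sum_p\psi_p(vx)\,\theta^{\alpha v\ell_p(x)}.$$
The term of a fitting slope has drift at most $-v\theta^{-1/E_0(p)}\theta^{\alpha v\ell_p(x)}$. Since $v\theta^{-\nu_0+c_0}\ge\theta^{c_0/2}$, the other slopes contribute at most $v\theta^C\exp(-\theta^{c_0/2})\mathcal E(x)$. This proves (5.5) again.

*Summing over scales.* The total jump rate on $S_\theta$ is at most $Cv\theta^m$, so (5.5) forces $V_\theta\ge v^{-1}\theta^{-C}\mathcal E$ there. Let $Q=\theta^{5\alpha v\theta}$. By Lemma 4.5(b), on $\Gamma$ we have $V_\theta<Q$ for $\|x\|\le2\theta$, and $V_\theta\ge Q$ for $8\theta\le\|x\|\le10\theta$. Define
$$\hat V_\theta(x)=\theta^{-3\delta v\theta}\cdot\begin{cases}\min(V_\theta(x),Q)&\text{if }\|x\|\le10\theta,\\ Q&\text{otherwise.}\end{cases}$$

Where $\hat V_\theta$ takes its maximal value, its drift is nonpositive. At every other point $\|x\|<8\theta$, and $\mathcal L_v\hat V_\theta\le\theta^{-3\delta v\theta}\mathcal L_vV_\theta$. For large $\theta$ we obtain three bounds.

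- If $\|x\|\ge\delta\theta$, then $\mathcal L_v\hat V_\theta\le0$.
- If $\theta\le\|x\|\le2\theta$, then $F(x)\ge(1-\delta)\|x\|$, so $\mathcal L_v\hat V_\theta\le-\exp((\alpha-6\delta)v\|x\|\log\|x\|)$.
- If $\|x\|\le\delta\theta$, then $F(x)\le2\delta\theta$, and one jump changes $\mathcal E$ by a factor of at most $\theta^C$. So both $\hat V_\theta$ and $\mathcal L_v\hat V_\theta$ are at most $v\theta^{C}\theta^{-\delta v\theta}\le1/\theta$.

Let $V$ be the sum of the $\hat V_\theta$ over the powers of two $\theta\ge\theta_0v^\eta$, where $\theta_0$ is a large constant. For classes that avoid the siphons, sum over all powers of two $\theta\ge\theta_0$. The sum converges by the third bound. It tends to infinity with $\|x\|$, since $\theta^{-3\delta v\theta}Q\to\infty$. As $\alpha-6\delta=1-\epsilon$, it satisfies (5.1) with $R_0=2\theta_0$.

Finally we use Foster's criterion [16]. If $\mathcal L_vV\le1-f$, where $V$ and $f$ are nonnegative and have finite sublevel sets, then the chain is positive recurrent and $\sum_x\pi_v(x)f(x)\le1$. Markov's inequality now gives (5.2). ∎

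## 6 Conclusion – Non-equilibrium potential

For complex-balanced systems, $-v^{-1}\log\pi_v$ converges to the entropy, which is a Lyapunov function of (2.1) [6]. Theorem 5.1 gives a counterpart for arbitrary rate constants.

**Corollary 6.1.** *Let the network be weakly reversible. Let $\Gamma_v$ be classes that contain a point of norm at most $\gamma$ and avoid the siphons, with $\gamma$ independent of $v$. Then their invariant measures $\pi_v$ are exponentially tight. Every sequence $v\to\infty$ has a subsequence along which they satisfy an LDP with a good rate function $\mathcal V$. Any such $\mathcal V$ is nonincreasing along the solutions of (2.1), and*
$$\liminf_{\|x\|\to\infty}\frac{\mathcal V(x)}{\|x\|\log\|x\|}\ge1.$$

*Proof.* Exponential tightness and the growth bound follow from (5.2) with $\eta=0$. The subsequence is provided by [10, Lemma 4.1.23].

Let $x(\cdot)$ solve (2.1), and let $B'$ be a neighborhood of $x(t)$. By the law of large numbers [12], there is a neighborhood $B$ of $x(0)$ from which $X_t^v$ lies in $B'$ with probability at least $1/2$, for large $v$. Invariance gives $\pi_v(B')\ge\pi_v(B)/2$. Shrinking $B'$ yields $\mathcal V(x(t))\le\mathcal V(x(0))$. ∎

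On finite time intervals, Corollary 4.3 needs no hypothesis beyond endotacticity. Two questions on infinite time intervals are not settled here.

First, we expect Theorem 5.1 to hold with $\eta=0$ for classes that approach a siphon, but we have proved it there only for $\eta>0$. In that situation the ratios of the rates are no longer polynomial in the scale $\theta$, and Lemma 5.2 does not apply.

Second, we do not show that $\mathcal V$ is independent of the subsequence. Already on a compact state space, the usual identification with the quasipotential [13] requires assumptions on the attractors.
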